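\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{PROPOSITION}
\newtheorem{corollary}[theorem]{COROLLARY}
\newtheorem{lemma}[theorem]{LEMMA}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\ex}{\varepsilon}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title{Special Positions of Isostatic Frameworks:\\ Factoring the Pure Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A generically isostatic graph loses its infinitesimal rigidity on the zero set of one polynomial, its pure condition. White and Whiteley conjectured in 1983 that, in the plane, this polynomial has a single irreducible factor unless the graph has a proper rigid subgraph on at least three vertices. We prove the conjecture and give the complete factorization for every isostatic graph in the plane. In 3-space, where the corresponding statement fails for general graphs, we give the complete factorization of the surface polynomial of every isostatic block and hole polyhedron with one block and any number of holes. In both settings no factor is repeated, and the factors can be read from the graph. In particular, every 4-connected triangulated sphere has an irreducible pure condition.
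\end{abstract}

\section{Introduction}

Once a graph is known to be generically isostatic, the next problem is to describe the special positions in which its frameworks fail to be isostatic. White and Whiteley \cite{ww83} showed that these positions are the zeros of a polynomial $c_G$, the \emph{pure condition}. Its irreducible factors are the distinct geometric ways in which the framework can fail. For example, a plane triangular prism fails when either triangle is collinear, or when the other three bars are concurrent.

Triangulated spheres are generically isostatic in 3-space \cite{dehn,gluck}, and so are many of the block and hole polyhedra made from them. Finbow, Ross and Whiteley \cite{frw} proved that swapping blocks and holes preserves the special positions. They wrote the pure condition as the product of the conditions of the blocks and a \emph{surface polynomial}, and proposed the study of its algebraic form. The generically isostatic polyhedra with one block, or with one hole, were later characterized by Cruickshank, Kitson and Power \cite{ckp}; see also \cite{cck}.

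Isostatic subgraphs give factors of $c_G$. The difficulty is to show that there is no further factoring. White and Whiteley conjectured that in the plane $c_G$ has just one irreducible factor if and only if $G$ has no proper rigid subgraph on at least three vertices; see \cite{ww83} and the recent account in \cite{mst}. They proved the analogue for bar and body frameworks \cite{ww87}, where each bar has its own variables. For bar and joint frameworks, Penne \cite{penne} found classes of graphs with irreducible conditions in the plane, and Dubin and Peled \cite{dp} treat minimally weakly saturated graphs, whose conditions are products of brackets. In 3-space the statement is false for general graphs: the condition of $K_{4,6}$ has a factor which says that the four vertices of the smaller side are coplanar \cite{ww83}.

We prove the following.
\begin{enumerate}
\item For every generically isostatic graph in the plane, $c_G$ is a product of distinct irreducible polynomials, one for each rigid subgraph on at least three vertices that is not a union of two smaller rigid subgraphs (Theorem~\ref{thm:plane}). This proves the conjecture of White and Whiteley.
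\item For every generically isostatic block and hole polyhedron with one block, the surface polynomial is a product of distinct irreducible polynomials, one for each strongly connected component of an associated directed graph (Theorem~\ref{thm:space}).
\end{enumerate}
The second result includes all triangulated spheres. By swapping, it also describes the special positions of polyhedra with one hole and any number of blocks.

In the plane we choose the forces of a self-stress first and solve for the joints afterwards, so that both steps are linear. This viewpoint comes from reciprocal diagrams and parallel drawings \cite{wchapter}, and reciprocal diagrams were used in \cite{ssw} to construct particular singular positions. Here a dimension count shows that it finds every factor. In space we remove a vertex of low degree and use induction. The main tool is that velocities which have no poles, as functions of the joints, must come from a rigid motion.

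Section~\ref{sec:background} contains the background and two consequences of irreducibility. Section~\ref{sec:plane} treats the plane and Section~\ref{sec:space} treats polyhedra. Section~\ref{sec:further} discusses swapping, real positions, and the cases which remain open.

\section{Background}\label{sec:background}

We work over $\C$, so irreducible means absolutely irreducible. A property holds at a \emph{general} point of a variety if it holds on a dense Zariski open subset. Identities between determinants are understood up to a non-zero constant. A polynomial \emph{involves} a vertex if it depends on the coordinates of that vertex.

\subsection{Motions and Stresses of Pinned Frameworks}

A \emph{pinned graph} $G$ is a simple graph whose vertices are divided into \emph{inner vertices}, forming a set $V$, and \emph{pins}, with no edge between two pins. We use the projective form of rigidity, as in \cite{cw,frw}. A configuration in dimension $d$ assigns a vector $p_i\in\C^{d+1}$ to each vertex. A \emph{velocity} at $i$ is a linear form $u_i$ with $u_i(p_i)=0$. The \emph{strain} of a pair of vertices is
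\[
g_{ij}=u_i(p_j)+u_j(p_i).
\]
Velocities are \emph{trivial} if $u_i=\Omega(p_i,\cdot)$ for a single skew form $\Omega$. All strains then vanish.

A \emph{motion} of $G$ is a choice of velocities which is zero at the pins and has zero strain on every edge. Its \emph{support} is the set of vertices with non-zero velocity. The motions form the kernel of a matrix $R$ with $(d+1)|V|$ columns, one row for each inner vertex and one row for each edge. A \emph{stress} is a linear dependence $\omega$ among the rows. If $p_i=(x_i,1)$, eliminating the vertex rows leaves the usual Euclidean rigidity matrix of the pinned framework, up to sign.

When $G$ has $d|V|$ edges we put $T(G)=\det R$. Scaling $p_i$ and $u_i$ together shows that a non-zero $T(G)$ is homogeneous in each $p_i$, with
\begin{equation}\label{eq:degree}
\deg_{p_i}T(G)=
\begin{cases}
\deg(i)-d+1&\text{if $i$ is inner},\\
\deg(i)&\text{if $i$ is a pin}.
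\end{cases}
\end{equation}
It is also invariant under $SL_{d+1}$. Its irreducible factors are again homogeneous in each $p_i$ and invariant, so they can be studied in the chart $p_i=(x_i,1)$. If there is one inner vertex, $T(G)$ is a \emph{bracket}, the determinant of $d+1$ points.

\subsection{Pure Conditions}

We use the following facts from \cite{ww83}. The pure condition $c_G$ of a generically isostatic graph has degree $\deg(i)-d+1$ in $p_i$. At a spanning configuration it vanishes exactly when the edges are dependent. Let $B$ be an isostatic subgraph on at least $d$ vertices, and let $G/B$ be the pinned graph obtained by pinning the vertices of $B$ and deleting its edges. Then
\begin{equation}\label{eq:block}
c_G=c_B\,T(G/B),
\end{equation}
where $c_B=1$ for $B=K_d$. For a polyhedron whose only block is $B$, the factor $T(G/B)$ is the surface polynomial of \cite[Section 5.2]{frw}.

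\subsection{Two Consequences of Irreducibility}

The next two lemmas drive the induction in Section~\ref{sec:space}.

\begin{lemma}\label{lem:full}
Let $A$ be a pinned graph with $T(A)$ irreducible. At a general zero of $T(A)$ there is, up to scale, one motion $\hat u$ and one stress $\omega$. The motion is non-zero at every inner vertex, and the stress is non-zero on every edge.
\end{lemma}

\begin{proof}
The gradient of $T(A)$ is non-zero at a general zero. Hence $R$ has corank one there, and we may write $\adj R=\hat u\,\omega^{\mathsf T}$.

Form $A(e,i)$ by deleting the edge $e$ and joining the inner vertex $i$ to a new pin $b$. At our zero, $T(A(e,i))=\pm\omega_e\hat u_i(p_b)$. If the polynomial $T(A(e,i))$ is non-zero, it is not divisible by $T(A)$, because its degree at an end of $e$ other than $i$ is smaller. In that case $\omega_e\neq0$ and $\hat u_i\neq0$.

For each $e$ some $i$ makes this polynomial non-zero: take a vertex moved by the motion of $A-e$ at a general configuration. For each $i$ some $e$ does so: the row of $ib$ is independent of the vertex rows, and can therefore be exchanged for an edge row.
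\end{proof}

Now prescribe velocities $u_a$ at the pins of $A$. Let $\beta$ have the entry $u_a(p_i)$ in the row of each edge from an inner vertex $i$ to a pin $a$, and zeros elsewhere. Where $T(A)\neq0$, the equation $Ru=-\beta$ determines the \emph{induced velocities} of the inner vertices.

\begin{lemma}\label{lem:pole}
Suppose that $T(A)$ is irreducible, the inner vertices induce a connected graph, and each pin has a neighbour. Fix general positions and arbitrary velocities for the pins, and let the positions of the inner vertices vary.
\begin{enumerate}
\item[(i)] If $\omega\cdot\beta=0$ at the general zeros of $T(A)$ with these pins, then the velocities of the pins are trivial.
\item[(ii)] If the induced velocity of some inner vertex is identically zero, then the velocities of the pins are zero.
\end{enumerate}
\end{lemma}

\begin{proof}
For general pins, $T(A)$ is square-free as a polynomial in the inner positions, and Lemma~\ref{lem:full} holds on a dense subset of its zeros. We have $u=-(\adj R)\beta/T(A)$, and on that subset $(\adj R)\beta=(\omega\cdot\beta)\hat u$.

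In case (i) the numerator is therefore divisible by $T(A)$, and $u$ is a polynomial. By uniqueness of the solution, $u_i$ is homogeneous of degree one in $p_i$ and of degree zero in the other inner positions. Thus $u_i=\Omega_i(p_i,\cdot)$ for a constant form $\Omega_i$, which is skew because $u_i(p_i)=0$. An inner edge $ij$ forces $\Omega_i=\Omega_j$, so there is a single form $\Omega$. An edge $ia$ then forces $u_a=\Omega(p_a,\cdot)$.

In case (ii), $u_i\equiv0$ and $\hat u_i\neq0$ give $\omega\cdot\beta=0$. The argument above applies, and $u_i\equiv0$ gives $\Omega=0$.
\end{proof}

\section{Pure Conditions in the Plane}\label{sec:plane}

In this section $p_i\in\C^2$, and graphs are not pinned. By the theorem of Pollaczek-Geiringer and Laman \cite{pg,laman}, a graph $G$ on $n$ vertices is generically isostatic exactly when it has $2n-3$ edges and each subgraph on $n'\geq2$ vertices has at most $2n'-3$ edges. We call the subgraphs attaining this bound \emph{rigid}.

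The counts show that rigid subgraphs are induced, and are 2-connected if they have at least three vertices. They also show that two rigid subgraphs with at least two common vertices have rigid union and rigid intersection. Each set of two or more vertices therefore lies in a smallest rigid subgraph.

\begin{definition}
A rigid subgraph is \emph{prime} if it has at least three vertices and is not the union of two proper rigid subgraphs.
\end{definition}

\begin{theorem}\label{thm:plane}
Let $G$ be generically isostatic in the plane. Then
\[
c_G=\prod_{H\text{ prime}}F_H,
\]
where the $F_H$ are pairwise non-proportional irreducible polynomials and $F_H$ depends only on $H$. At a general zero of $F_H$, the framework has one self-stress up to scale, and its support is $H$.
\end{theorem}

The proof rests on two propositions.

\subsection{From Stresses to Flows}

Orient the edges, and write $d_e(p)=p_j-p_i$ for $e=ij$. A \emph{flow} assigns a vector $f_e\in\C^2$ to each edge so that inflow equals outflow at every vertex. Thus $\omega$ is a self-stress exactly when $(\omega_ed_e(p))$ is a flow. Call $p$ \emph{fully stressed} if every $d_e(p)$ is non-zero and some self-stress is non-zero on every edge.

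\begin{proposition}\label{prop:flow}
Let $H$ be a connected graph with $n$ vertices and $m$ edges, and let $Y$ be an irreducible, locally closed set of fully stressed configurations. Then $\dim Y\leq m+2$. All such sets of dimension $m+2$ have the same closure.
\end{proposition}

\begin{proof}
The flows with every $f_e\neq0$ form an open subset $\mathcal F$ of a vector space of dimension $2(m-n+1)$. For $f\in\mathcal F$, let $L_f$ be the space of solutions $p$ of the $m$ linear equations
\[
\det(f_e,d_e(p))=0.
\]
A vector $(t_e)$ is a dependence among these equations exactly when $(t_ef_e)$ is a flow. If the dependences form a space of dimension $s(f)$, then $\dim L_f=2n-m+s(f)$.

Shrink $Y$ so that the space of self-stresses has constant dimension $s$. The pairs $(f,p)$ with $f\in\mathcal F$ and $p\in Y\cap L_f$ form an irreducible variety $\widetilde Y$ of dimension $\dim Y+s$. For each such pair $s(f)=s$. Projecting to $\mathcal F$ gives
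\[
\dim Y+s\leq 2(m-n+1)+(2n-m+s),
\]
which is the required bound.

If equality holds, the projection is dominant, so $s$ is the general value of $s(f)$. The spaces $L_f$ form a vector bundle over a dense open subset of $\mathcal F$, and by dimension $\widetilde Y$ has the same closure as this bundle. The bundle depends only on $H$, and it determines the closure of $Y$.
\end{proof}

\subsection{From Factors to Rigid Subgraphs}

\begin{proposition}\label{prop:support}
Let $F$ be an irreducible factor of $c_G$, and let $M$ be the smallest rigid subgraph containing the vertices involved in $F$. At a general zero of $F$ there is one self-stress up to scale, and its support is $M$. The factor $F$ is determined by $M$, and $F^2$ does not divide $c_G$.
\end{proposition}

\begin{proof}
Since $F$ is invariant, it involves at least three vertices, so $M$ is defined. Let $p$ be a general zero of $F$. Its points are distinct, because the coincidence of two points has codimension two.

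\emph{The stress is unique.} Let $H$ be any minimal dependent subgraph at $p$, with $n$ vertices and $m$ edges. It is connected and fully stressed. The projection of $\{F=0\}$ to the configurations of $H$ is not dense, since $H$ is generically independent. So $F$ involves only vertices of $H$, and the projection has dimension $2n-1$. Proposition~\ref{prop:flow} gives $m\geq2n-3$. Hence $H$ is rigid, $H$ contains $M$, and $H$ determines $F$.

Every minimal dependent subgraph thus contains a fixed edge of $M$. If there were two independent self-stresses, some non-zero combination would vanish on that edge. So the self-stress $\omega$ is unique, with support $H$.

\emph{The factor is simple in $c_H$.} The framework $(H,p)$ has one non-trivial Euclidean motion $u$, up to scale and trivial motions. Let $J$ be rotation by a right angle. Then $d_e(u)=\mu_eJd_e(p)$ for scalars $\mu_e$, which are not all equal. Pin an edge, as in \eqref{eq:block}, and differentiate the determinant. The derivative of $c_H$ in a direction $\dot p$ is a fixed non-zero multiple of $\sum_e\omega_e\,d_e(u)\cdot d_e(\dot p)$. So, up to a common factor, its gradient at the vertex $i$ is $JL_i$, where
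\[
L_i=\sum_j\mu_{ij}\omega_{ij}(p_i-p_j).
\]
The vector $(\mu_e\omega_e)$ is not a multiple of $\omega$, so it is not a self-stress. Hence $L\neq0$, and $F^2$ does not divide $c_H$.

\emph{The support is $M$.} The gradient of $c_H$ at $p$ is a multiple of that of $F$. So the equilibrium load $L$ is supported on the vertices of $M$. Suppose that $M\neq H$. Then $(M,p)$ is independent, hence isostatic, and it resolves $L$. Subtracting this resolution from $(\mu_e\omega_e)$ leaves a self-stress. It follows that $\mu$ is constant on the edges outside $M$.

As $(M,p)$ is rigid, we may subtract a trivial motion to make $u$ zero on $M$. The constant value $t$ of $\mu$ outside $M$ is then non-zero. By 2-connectivity, some path of edges outside $M$ joins distinct vertices $i,j$ of $M$. Summing along it gives $0=tJ(p_j-p_i)$, a contradiction.

\emph{The factor is simple in $c_G$.} By \eqref{eq:block}, it remains to show that $F$ does not divide $T(G/H)$. Let $H'$ be the cone from a new vertex $z$ over a spanning tree of $H$, and let $G'$ be $G$ with $H'$ in place of $H$. Both are generically isostatic, and $T(G'/H')=T(G/H)$. If $F$ divided this determinant, it would divide $c_{G'}$. By what we have proved, $G'$ would have a self-stress supported in $H'$ at a general zero of $F$. But $H'$ is built by successively attaching triangles through $z$, and these are not collinear at such a zero. So $H'$ is independent there.
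\end{proof}

\subsection{Main result and corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
By Proposition~\ref{prop:support}, $c_G$ is square-free, and each rigid subgraph supports at most one factor. For a rigid subgraph $H$, the factors of $c_H$ are exactly those supported within $H$. It remains to decide whether $H$ itself is a support. If $H$ has $n$ vertices, then $c_H$ has total degree $3(n-2)$ in homogeneous coordinates.

Suppose $H=H_1\cup H_2$ with $H_1,H_2$ proper and rigid. They share at least two vertices. The least common multiple of their conditions is $c_{H_1}c_{H_2}/c_{H_1\cap H_2}$. This already has degree $3(n-2)$, so no factor has support $H$.

Suppose that $H$ is prime, and let $H_1,\dots,H_k$ be its maximal proper rigid subgraphs, which may be single edges. No two share two vertices, since their union would be $H$. So they partition the edges, and $\sum(2n_j-3)=2n-3$, where $H_j$ has $n_j$ vertices. The product of the factors with smaller support is $\prod c_{H_j}$. The quotient
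\begin{equation}\label{eq:FH}
F_H=c_H\Big/\prod_{j=1}^k c_{H_j}
\end{equation}
has degree $3(k-1)/2>0$. It is therefore the factor with support $H$.
\end{proof}

The two cases in this proof also underlie the decomposition plans of \cite{bsww}. A minimal rigid subgraph on at least three vertices is prime, and the condition of a proper one has smaller degree than $c_G$. We obtain the conjecture of White and Whiteley, with exponent one.

\begin{corollary}
Let $G$ be generically isostatic in the plane, with at least three vertices. Then $c_G$ is irreducible if and only if $G$ has no proper rigid subgraph on at least three vertices.
\end{corollary}

\begin{corollary}\label{cor:rational}
Each hypersurface $\{F_H=0\}$ is rational over $\mathbb Q$.
\end{corollary}

\begin{proof}
A general zero determines its flow up to scale. So the hypersurface for $H$ is birational to the bundle of the spaces $L_f$ over an open subset of the projective space of flows. The other vertices of $G$ are free.
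\end{proof}

\begin{example}
The prime subgraphs of the triangular prism are its two triangles and the prism itself. They give the three factors in the introduction. In general, \eqref{eq:FH} shows that the degree of $F_H$ in $p_i$ is one less than the number of the $H_j$ containing $i$. For the prism this is one at each vertex, as expected for the concurrence of three lines.
\end{example}

\section{Polyhedra with One Block}\label{sec:space}

We return to homogeneous coordinates, with $d=3$. If we pin the only block of a block and hole polyhedron, the rest of its graph is drawn in a disc. The holes are among the faces of this drawing, and need no separate notation.

\begin{definition}
A \emph{disc graph} is a pinned graph drawn without crossings in a closed disc, with its pins on the boundary circle and everything else in the interior. The \emph{excess} of $U\subseteq V$ is
\[
\ex(U)=|\{\text{edges meeting }U\}|-3|U|.
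\]
A disc graph is \emph{balanced} if $\ex(V)=0$ and $\ex(U)\geq0$ for all $U$. It is \emph{Assur} if, in addition, $V\neq\emptyset$ and $\ex(U)\geq1$ for all non-empty proper subsets $U$.
\end{definition}

A set of negative excess supports a motion at every configuration. So a generically isostatic polyhedron with one block gives a balanced disc graph. A non-empty balanced disc graph has at least three pins with neighbours, by Euler's bound, since two pins can be joined outside the disc. The main step is the following.

\begin{proposition}\label{prop:assur}
If $G$ is an Assur disc graph, then $T(G)$ is non-zero and irreducible.
\end{proposition}

The non-vanishing is essentially the theorem of \cite{ckp}, in the form given in \cite{cck}. Our induction recovers it.

\subsection{Components of a disc graph}

By Hall's theorem, a disc graph is balanced exactly when its edges can be oriented so that three leave each inner vertex and none leave a pin. Then $\ex(U)$ is the number of edges entering $U$. So the strongly connected components on $V$ do not depend on the orientation, and Assur means strongly connected. This is the decomposition studied in \cite{ssw13}.

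We regard a \emph{component} $A$ as a pinned graph. Its edges are those directed out of its vertices, and its set of pins $P_A$ consists of their ends outside $A$. We say that $A'$ is \emph{above} $A$, and $A$ is \emph{below} $A'$, if $A'\neq A$ and a directed path leads from $A'$ to $A$. The matrix $R$ is block triangular, so
\begin{equation}\label{eq:components}
T(G)=\prod_A T(A).
\end{equation}
Distinct components have different vertex sets $A\cup P_A$, since they cannot each be above the other.

Each component is again an Assur disc graph. To see this, take the plane graph formed by the boundary circle and the components below $A$. It is 2-connected. Otherwise some non-empty $U\subseteq V$, together with one further vertex, would span $3|U|$ edges, contrary to Euler's bound. The face which contains $A$ is therefore bounded by a cycle, and serves as the disc.

\begin{lemma}\label{lem:transmit}
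Let $G$ be a balanced disc graph whose components all have irreducible determinants, and let $A$ be a component. At a general zero of $T(A)$, the graph $G$ has one motion and one stress, up to scale.
\begin{enumerate}
\item[(i)] The stress is non-zero on every edge of $A$, and is confined to $A$ and the components below it.
\item[(ii)] The support of the motion consists of $A$ and all components above it. In particular, it has excess zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The other diagonal blocks of $R$ are invertible at this zero. Lemma~\ref{lem:full} and the triangular form give uniqueness and (i). They also show that the motion is non-zero throughout $A$ and is confined to $A$ and the components above it.

Let $A'$ be above $A$. We claim that $P_A\not\subseteq P_{A'}$. In the graph formed by $A$ and the components below it, no two vertices outside $A$ separate $A$ from the pins of $G$. Otherwise the separated part could rotate at every configuration, contrary to \eqref{eq:components}. Menger's theorem gives three paths from $A$ to these pins which are disjoint outside $A$. Their first vertices outside $A$ lie in $P_A$. If all three were adjacent to $A'$, then $A$, $A'$ and a new vertex outside the disc would give a $K_{3,3}$ minor in a planar graph. This proves the claim.

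It follows that the pins of $A'$ are general at a general zero of $T(A)$. The inner vertices of $A'$ are not involved in $T(A)$, and their positions do not affect the velocities of its pins. Working upwards from $A$, we may assume that some pin of $A'$ moves. By Lemma~\ref{lem:pole}(ii), every vertex of $A'$ moves.
\end{proof}

\subsection{Removing a vertex}

We prove Proposition~\ref{prop:assur} by induction on the number of inner vertices, and then on the number of pins. With one inner vertex, $T(G)$ is a bracket, which is irreducible. From now on $G$ is an Assur disc graph with $|V|\geq2$. By induction, every balanced disc graph with fewer inner vertices has a non-zero determinant and satisfies Lemma~\ref{lem:transmit}.

\begin{lemma}\label{lem:counts}
\begin{enumerate}
\item[(i)] A set of excess one is connected. An inner vertex $z$ is adjacent to at most two pins, and if it is adjacent to two then $V-z$ is connected.
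\item[(ii)] A 3-cycle of $G$ encloses no vertex. If a 4-cycle encloses a vertex, then all faces inside it are triangles.
\end{enumerate}
\end{lemma}

\begin{proof}
Excess is additive over the connected parts of a set, and $\ex(V-z)$ is three minus the number of pins adjacent to $z$. This gives (i). By Euler's formula, a non-empty set consisting of all vertices enclosed by a $k$-cycle has excess at most $k-3$, and equality requires triangular faces. This gives (ii).
\end{proof}

Suppose that two consecutive pins have no common neighbour. Identifying them gives an Assur disc graph with fewer pins, whose determinant is a specialization of $T(G)$. That determinant is non-zero and irreducible by induction. As all factors are homogeneous, so is $T(G)$. We may therefore assume that consecutive pins always have a common neighbour. By Lemma~\ref{lem:counts}(i), each pin then has at least two neighbours.

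Count the arcs of the boundary circle as edges for a moment. Give a vertex of degree $k$ the weight
\[
1-\frac k2+\sum\frac1{|F|},
\]
summed over its corners in faces $F$ of the disc. By Euler's formula the weights add up to one. A pin has $k\geq4$ and weight at most $(4-k)/6\leq0$. So some inner vertex $v$ has positive weight. Its degree $\delta$ is at least four, since $\ex(\{v\})\geq1$. Thus either $\delta=4$, or $\delta=5$ and at least four faces at $v$ are triangles.

Let $H=G-v$, and let $N=\{1,\dots,\delta\}$ be the neighbours of $v$ in cyclic order. Call a pair of vertices \emph{free} if it is neither an edge of $G$ nor a pair of pins. When $\delta=5$, choose the labels so that $12,23,34,45$ are not free. Every diagonal $ij$ of the polygon $N$ is free. Indeed, if $ij$ were an edge, the triangle $vij$ would enclose a neighbour of $v$. If $i,j$ were pins, the path $ivj$ would disconnect $V-v$.

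\begin{definition}
When $\delta=4$, a \emph{reduction} of $G$ is a graph $H+ij$, where $ij$ is a free pair in $N$. When $\delta=5$, the \emph{reductions} are
\[
G_2=H+24+25,\qquad G_3=H+13+35,\qquad G_4=H+14+24.
\]
The added edges are called \emph{new}.
\end{definition}

Suppose that $U\subseteq V-v$ meets $\alpha(U)$ new edges. Its excess in the reduction is
\begin{equation}\label{eq:excess}
\ex'(U)=\ex(U)-|U\cap N|+\alpha(U)=\ex(U+v)-(\delta-3)+\alpha(U).
\end{equation}

\begin{lemma}
Every reduction is a balanced disc graph.
\end{lemma}

\begin{proof}
The new edges can be drawn in place of $v$, and $\ex'(V-v)=0$. Suppose that $\ex'(U)<0$. The second expression in \eqref{eq:excess} forces $\delta=5$ and $\alpha(U)=0$. If the reduction is $G_j$, the first expression then forces $U\cap N=\{j-1,j+1\}$ and $\ex(U)=1$.

So $U$ is connected. A path in $U$ from $j-1$ to $j+1$ forms a cycle with $v$, and this cycle encloses a neighbour of $v$ outside $U$. Let $I$ be the set of enclosed vertices outside $U$. The edges meeting $I$ but not $U$ lie within $I+v$, so there are at most $3|I|-2$ of them. Hence $\ex(U\cup I)<0$, a contradiction.
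\end{proof}

In particular, at a general configuration $H$ has no non-zero stress, and its motions form a space of dimension $\delta-3$.

\subsection{Special positions after the removal}

In this subsection $Z$ is any irreducible hypersurface in the configuration space of $H$, and $p$ is a general point of $Z$. We use the Assur condition in its complementary form:
\begin{equation}\label{eq:sparse}
\text{a non-empty proper set $U\subset V$ spans at most $3|U|-1$ edges with the pins.}
\end{equation}

\begin{proposition}\label{prop:nostress}
The framework $(H,p)$ has no non-zero stress.
\end{proposition}

\begin{proof}
Suppose it has one, and choose a reduction. Then $Z=\{T(A)=0\}$ for a component $A$ of the reduction. By Lemma~\ref{lem:transmit}(i), all edges of $A$ belong to $H$. Let $C$ be the set of inner vertices below $A$, and let $H_C$ be the subgraph of $H$ induced by $C$ and the pins. The stress is confined to $A$ and $H_C$.

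Fix general positions for the vertices outside $A$, and let $u$ be a motion of $H_C$. Extend $u$ by zero on $A$, and place $A$ at a general zero of $T(A)$. Pairing the stress with these velocities gives $\omega\cdot\beta=0$, in the notation of Lemma~\ref{lem:pole}. So $u$ is trivial on $P_A$.

We deduce that $P_A$ contains no free pair $ij$. If it did, we could draw $ij$ through $A$ and obtain a disc graph $H_C+ij$. By \eqref{eq:sparse} and Hall's theorem, its edges can be assigned to inner ends, at most three to each. Complete this graph and the boundary circle to a simple triangulation of the disc. There each $U\subseteq C$ meets at least $3|U|$ edges, by Euler's bound. Augmenting the assignment therefore extends $H_C+ij$ to a balanced disc graph on $C$. By induction its rows are independent at a general configuration. So some motion of $H_C$ has $g_{ij}\neq0$, a contradiction.

By \eqref{eq:sparse}, $P_A$ contains an inner vertex of $G$. This vertex is adjacent to the rest of $P_A$, so $P_A$ contains at most two pins of $G$. If there are two, join them outside the disc. Now $P_A$ is a clique, and each of its vertices is adjacent to the connected set $A$. As there is no $K_5$ minor, $|P_A|=3$. Hence $A\cup P_A$ spans $3|A|+3$ edges, and is a triangulated sphere on at least four vertices.

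If $P_A$ contains at most one pin of $G$, the outer triangle of this triangulation encloses a vertex, contrary to Lemma~\ref{lem:counts}(ii). If it contains two pins $a,b$, deleting $ab$ leaves an outer quadrilateral $acbd$. By Lemma~\ref{lem:counts}(i), applied to $c$ and $d$, no inner vertex lies outside this quadrilateral, and neither $c$ nor $d$ is adjacent to a third pin. Then only two pins of $G$ have neighbours, which is impossible.
\end{proof}

\begin{proposition}\label{prop:nomotion}
Let $u$ be a non-zero motion of $(H,p)$.
\begin{enumerate}
\item[(i)] Suppose that $u$ has support $V-v$. If $\delta=4$, it is a motion of at most one reduction. If $\delta=5$, it is not a motion of both $G_2$ and $G_3$.
\item[(ii)] Some pair in $N$ has non-zero strain.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Suppose $u$ is a motion of a reduction, so that $Z=\{T(A)=0\}$ for one of its components. By Lemma~\ref{lem:transmit}(ii), all other components are above $A$. So $P_A$ consists of pins of $G$, and the vertices of $A$ are exactly the inner vertices involved in the equation of $Z$. Thus $Z$ determines these vertices, and hence the edges of $A$ that lie in $H$.

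By \eqref{eq:sparse}, $A$ also has at least one new edge. By \eqref{eq:degree}, the degrees of the equation of $Z$ determine the ends of its new edges. When $\delta=4$ this determines the reduction. When $\delta=5$, the vertex $2$ is an end of both new edges of $G_2$ and of neither new edge of $G_3$.

(ii) Otherwise $u$ is a motion of every reduction. By Lemma~\ref{lem:transmit}(ii), its support $S$ has $\ex'(S)=0$ in each of them. Since $\ex(S)>0$, the first expression in \eqref{eq:excess} shows that $S$ meets $N$. When $\delta=5$, the same expression for $G_3$ shows that $S$ meets $\{2,3,4\}$. In both cases we can choose a reduction whose new edges all meet $S$. The second expression then gives $\ex(S+v)=0$. Hence $S=V-v$, contrary to (i).
\end{proof}

\subsection{Restoring the vertex}

For a motion $u$ of $H$, define the quadratic form
\[
q_u(x)=\sum_{i<j}g_{ij}x_ix_j=\Big(\sum_i x_iu_i\Big)\Big(\sum_j x_jp_j\Big),
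\qquad x\in\C^N.
\]
Suppose that the points of $N$ span $\C^4$, and write $p_v=\sum x_jp_j$. To extend $u$ to $G$ we need a linear form $u_v$ with
\begin{equation}\label{eq:extend}
u_v(p_j)=-u_j(p_v)\quad(j\in N),\qquad u_v(p_v)=0.
\end{equation}
When $\delta=4$, this is possible exactly when $q_u(x)=0$. When $\delta=5$, let $\sum\lambda_jp_j=0$ be the dependence among the neighbours, and put $D=\sum\lambda_j\,\partial/\partial x_j$. The conditions are then $Dq_u(x)=0$ and $q_u(x)=0$.

Assume also that $H$ has no non-zero stress. Then $T(G)=0$ exactly when $\Phi(x)=0$, where
\[
\Phi=q_u\quad(\delta=4),\qquad
\Phi=q_1Dq_2-q_2Dq_1\quad(\delta=5).
\]
Here $u$ spans the motions of $H$ in the first case, and $q_1,q_2$ are the forms of a basis of the motions in the second. Since $q_u(\lambda)=0$, we have $D^2q_u=0$ and so $D\Phi=0$. Thus in both cases $\Phi$ is a form of degree $\delta-2$ in $p_v$.

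We need one calculation for $\delta=5$. Let $q=\sum_{i<j}g_{ij}x_ix_j$ have $g_{12}=g_{23}=g_{34}=g_{45}=0$, and suppose that $Dq=0$. Then
\begin{equation}\label{eq:rows}
\lambda_4g_{24}+\lambda_5g_{25}=0,\quad
\lambda_1g_{13}+\lambda_5g_{35}=0,\quad
\lambda_1g_{14}+\lambda_2g_{24}=0,\quad
\lambda_1\lambda_3g_{13}=0.
\end{equation}
The first three expressions are the coefficients of $x_2,x_3,x_4$ in $Dq$. The last is half the value of $Dq$ at $(\lambda_1,\lambda_2,\lambda_3,-\lambda_4,-\lambda_5)$.

\begin{proposition}\label{prop:onefactor}
At a general configuration of $H$, the form $\Phi$ is non-zero and irreducible.
\end{proposition}

\begin{proof}
Let $\delta=4$. Since the reductions have non-zero determinants, $g_{ij}\neq0$ exactly for the free pairs, which include $13$ and $24$. The form $q_u$ has no square terms, so two linear factors would use disjoint sets of variables. After relabelling, these sets are $\{x_1,x_2\}$ and $\{x_3,x_4\}$. Then $14$ and $23$ are free, and
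\[
g_{13}g_{24}=g_{14}g_{23}.
\]
By continuity this identity holds wherever $H$ has no non-zero stress.

By \eqref{eq:sparse}, any component of $H+13$ with nothing below it contains the new edge. So there is just one such component $A$, and all others are above it. At a general zero of $T(A)$, the motion of $H+13$ has support $V-v$. The identity applies there by Proposition~\ref{prop:nostress}, and gives $g_{14}=0$ or $g_{23}=0$. This contradicts Proposition~\ref{prop:nomotion}(i).

Let $\delta=5$. Both $q_1$ and $q_2$ vanish when $x$ is supported on one of the pairs $12,23,34,45$. So $\Phi$ vanishes on the four corresponding lines. Let $j\in\{2,3,4\}$, and let $jk,jl$ be the new edges of $G_j$. The linear part of $\Phi$ at $p_j$ is
\[
\big(g^{(1)}_{jk}g^{(2)}_{jl}-g^{(2)}_{jk}g^{(1)}_{jl}\big)(\lambda_lx_k-\lambda_kx_l),
\]
where the superscripts refer to the two basis motions. This is non-zero because $T(G_j)\neq0$. So the cubic surface $\Phi=0$ is smooth at $p_2,p_3,p_4$.

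Its unique component through $p_3$ contains the lines $23$ and $34$. It therefore passes through $p_2$ and $p_4$, and so also contains the lines $12$ and $45$. It is not a plane, since the five points are general. If it were a quadric, its equation in $x$ would satisfy \eqref{eq:rows}. Then $g_{13}=g_{35}=0$, and the quadric would be singular at $p_3$. So the component is the whole cubic.
\end{proof}

\begin{proposition}\label{prop:involves}
Every irreducible factor of $T(G)$ involves $v$.
\end{proposition}

\begin{proof}
A factor not involving $v$ defines a hypersurface $Z$ in the configuration space of $H$. Let $p$ be a general point of $Z$. By Proposition~\ref{prop:nostress}, the motions of $(H,p)$ form a space of dimension $\delta-3$. For general $p_v$, some non-zero member of this space extends to $G$. No three points of $N$ are collinear, and at most one set of four is coplanar.

\emph{Case 1: $\delta=4$ and $N$ is not coplanar.} Then $q_u=0$, contrary to Proposition~\ref{prop:nomotion}(ii).

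\emph{Case 2: $\delta=4$ and $N$ is coplanar.} Here $Z$ is the zero set of the bracket $[1234]$. Let $\sum\lambda_jp_j=0$, with all $\lambda_j\neq0$. Since \eqref{eq:extend} is solvable for general $p_v$, the motion of $H$ satisfies
\begin{equation}\label{eq:affine}
\sum_j\lambda_ju_j=0.
\end{equation}
In particular, $\sum_j\lambda_jg_{ij}=0$ for each $i\in N$.

Suppose that $1$ and $3$ have a common neighbour $w\neq v$. Either $w\in\{2,4\}$, or the cycle $v1w3$ encloses one of $2,4$. By Lemma~\ref{lem:counts}(ii), we may assume in either case that $12$ and $23$ are edges. The equation for $i=2$ gives $g_{24}=0$. The other three equations then give $g_{13}=g_{14}=g_{34}=0$. This contradicts Proposition~\ref{prop:nomotion}(ii).

Suppose that there is no such neighbour. The pairs $(p,\lambda)$ with $\lambda\neq0$ and $\sum\lambda_jp_j=0$ form an irreducible variety. Having a non-zero motion which satisfies \eqref{eq:affine} is a closed condition, so it holds on all of this variety. Take $\lambda=(1,0,-1,0)$. We find that the disc graph obtained from $H$ by identifying $1$ and $3$ has a non-zero motion at every configuration. (If one of them is a pin, so is the identified vertex, and edges between pins are dropped.)

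In this graph a set avoiding the identified vertex has the same excess as in $H+13$. A set containing it has excess two more than the corresponding set in $H+13$. By Hall's theorem the graph has a balanced spanning subgraph. By induction that subgraph has a non-zero determinant, a contradiction.

\emph{Case 3: $\delta=5$.} Here $q_1Dq_2=q_2Dq_1$. By Proposition~\ref{prop:nomotion}(ii), the forms $q_1,q_2$ are linearly independent. Each of $x_2,x_3,x_4$ occurs in at least one of them. Indeed, if $x_j$ occurred in neither, $G_j$ would have two independent motions at $p$, contrary to Lemma~\ref{lem:transmit}.

Suppose that $q_1=hr_1$ and $q_2=hr_2$ with $h$ linear. The forms have no terms $x_j^2$ or $x_jx_{j+1}$. So, along the path $12345$, the indices occurring in $h$ are neither equal nor adjacent to those occurring in $r_1$ or $r_2$. Some index between the two sets then occurs in neither, and it lies in $\{2,3,4\}$. This is impossible.

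Thus $q_1,q_2$ are coprime, which forces $Dq_1=Dq_2=0$. Both forms satisfy \eqref{eq:rows}, and at most one $\lambda_j$ is zero. If $\lambda_1=0$ then $x_2$ does not occur. If $\lambda_5=0$ then $x_4$ does not occur. If $\lambda_1\lambda_3\lambda_5\neq0$ then $x_3$ does not occur.

The remaining possibility is $\lambda_3=0$, so that $Z$ is the zero set of $[1245]$. By the second equation of \eqref{eq:rows}, some non-zero motion has $g_{13}=g_{35}=0$. So $[1245]$ is the determinant of a component of $G_3$. By its degree, that component is one of these four vertices, joined to the other three. It must use one of the edges $14,24,25$, and none of these lies in $G_3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:assur}]
At a general configuration of $H$, the polynomials $T(G)$ and $\Phi$ in $p_v$ have the same zeros and the same degree. By Proposition~\ref{prop:onefactor} they are proportional and irreducible. So $T(G)\neq0$, and exactly one of its irreducible factors, counted with multiplicity, involves $v$. By Proposition~\ref{prop:involves} there are no others.
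\end{proof}

\subsection{Main result and corollaries}

Proposition~\ref{prop:assur}, equation \eqref{eq:components} and Lemma~\ref{lem:transmit} now give the theorem. The factors are distinct because they involve different sets of vertices.

\begin{theorem}\label{thm:space}
Let $G$ be the graph of a generically isostatic block and hole polyhedron with one block $B$ and any number of holes. Orient the edges outside $B$ so that three leave each vertex outside $B$. Then
\[
c_G=c_B\prod_A T(A),
\]
where $A$ runs over the strongly connected components outside $B$. The polynomials $T(A)$ are irreducible and pairwise non-proportional. At a general zero of $T(A)$ there is, up to scale, one motion fixing $B$. It moves exactly the vertices of $A$ and of the components above $A$.
\end{theorem}

\begin{corollary}\label{cor:sphere}
Cut a triangulated sphere along all its separating triangles, into tetrahedra and 4-connected triangulated spheres. The pure conditions of the pieces are the irreducible factors of its pure condition. At a general special position of a 4-connected triangulated sphere, the self-stress is unique up to scale and is non-zero on every edge.
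\end{corollary}

\begin{proof}
The product formula follows from \eqref{eq:block}. Pin a face of one piece. Deleting a non-empty proper set of inner vertices of excess zero would leave a triangulation on at least four vertices, one of whose faces is a separating triangle. So the pinned graph is Assur. Lemma~\ref{lem:full} gives the last statement, since for any given edge we may pin a face which does not contain it.
\end{proof}

\begin{example}
Stack $r$ antiprism bands over a $k$-gon, with a block at one end and a hole at the other. Orient each ring outside the block cyclically, and orient the edges between rings towards the block. The components are the $r$ rings, so the surface polynomial has exactly $r$ irreducible factors. For $k=4$ and $r=1$, the difference of two bracket monomials discussed in \cite[Section 5.2]{frw} is therefore irreducible.
\end{example}

\section{Extensions and Further Work}\label{sec:further}

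\subsection{Polyhedra with one hole}

Finbow, Ross and Whiteley \cite[Section 4.2]{frw} prove that a block and hole polyhedron is isostatic at a real configuration if and only if its swap is. Their hypotheses are that no three consecutive vertices of a block or hole are collinear, and that the frameworks chosen for the blocks are isostatic there. A polyhedron with one hole swaps to a polyhedron with one block. So, among such configurations, the special positions of a generically isostatic polyhedron with one hole are the zeros of the irreducible polynomials which Theorem~\ref{thm:space} assigns to its swap.

\subsection{Real special positions}

The real zeros of each factor $F_H$ or $T(A)$ are Zariski dense among its complex zeros. So our descriptions of general zeros apply to real frameworks. In the plane this follows from Corollary~\ref{cor:rational}.

In space it suffices to find a real zero with non-zero gradient. This is clear for a bracket. Otherwise, take a general real configuration of $H$ in Proposition~\ref{prop:onefactor} and put $v$ at a neighbour. For the cubic use $p_3$. For the quadric, which has at most one singular point, some neighbour will do. The resulting point is also a smooth zero of the determinant we had before identifying pins.

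\subsection{Several blocks and several holes}

We have not treated polyhedra with at least two blocks and at least two holes, or general graphs in 3-space. For such polyhedra the natural counts no longer characterize generic rigidity \cite{ckp}, whereas our induction uses counts to recognize the isostatic reductions. Lemmas~\ref{lem:full} and~\ref{lem:pole} hold in every dimension and do not use planarity. The example of $K_{4,6}$ shows that any extension to all graphs must allow bracket factors which do not come from rigid subgraphs.

\end{document}
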